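\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{Question}{Question}
\numberwithin{equation}{section}

\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title[The coincidence theorem for R\'enyi--Parry measures]{A short proof of the coincidence theorem for R\'enyi--Parry measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two non-integers $1<\beta_1<\beta_2$ have the same R\'enyi--Parry measure exactly when $\beta_2=\beta_1+1$ and $\beta_1^2=q\beta_1+p$ for some integers $1\le p\le q$. This theorem is due to Brown and Yin, and to Huang and Wang. We derive it from one fact about a single base $\beta$: the invariant density has its largest jump at the fractional part of $\beta$. Bases with the same measure must therefore differ by an integer, and evaluating the density at $0$ finishes the proof.
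\end{abstract}

\maketitle

\section{Introduction}

Let $\beta>1$, and write $\{t\}=t-\lfloor t\rfloor$ for the fractional part of $t$. The \emph{$\beta$-transformation} of $[0,1)$ is the map
$$T_\beta(x)=\{\beta x\}.$$
We use the same formula at $x=1$, so that $T_\beta^0(1)=1$, $T_\beta(1)=\{\beta\}$, and $T_\beta^n(1)<1$ for all $n\ge1$. By a theorem of R\'enyi \cite{Renyi}, exactly one $T_\beta$-invariant Borel probability measure is equivalent to Lebesgue measure. This is the \emph{R\'enyi--Parry measure} $\nu_\beta$. Parry \cite{Parry} found that its density is $h_\beta/K_\beta$, where
\begin{equation}\label{eq:density}
h_\beta(x)=\sum_{n=0}^{\infty}\beta^{-n}\,\ind_{[0,T_\beta^n(1))}(x)\quad (0\le x<1),\qquad K_\beta=\int_0^1h_\beta(x)\,\mathrm{d}x .
\end{equation}
This formula is the only result from the literature that our proof uses.

Recall that a real algebraic integer $\beta>1$ is a \emph{Pisot number} if its other conjugates lie in the open unit disc. Hochman and Shmerkin \cite[Corollary 1.11]{HS} considered bases $\beta_1,\beta_2>1$ with $\beta_1$ Pisot and $\log\beta_1/\log\beta_2$ irrational. They showed that a probability measure preserved by both maps equals both $\nu_{\beta_1}$ and $\nu_{\beta_2}$, provided that all its $T_{\beta_2}$-ergodic components have positive entropy. This led them to the following problem.

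\begin{Question}
When do two different bases have the same R\'enyi--Parry measure?
\end{Question}

By \eqref{eq:density}, $\nu_\beta$ is Lebesgue measure precisely when $\beta$ is an integer, so only pairs of non-integers are at issue. For these the answer was conjectured by Bertrand-Mathis \cite[Section III]{BM}. It was obtained by Brown and Yin \cite[Theorem 1]{BY}, and again by Huang and Wang \cite[Theorem 1.1]{HW}; see \cite{HLS} for the history. We label the two bases in increasing order.

\begin{theorem}\label{thm:main}
Let $1<\beta_1<\beta_2$ be non-integers. Then $\nu_{\beta_1}=\nu_{\beta_2}$ if and only if
\begin{equation}\label{eq:condition}
\beta_2=\beta_1+1\quad\text{and}\quad \beta_1^2-q\beta_1-p=0\ \text{ for some integers }1\le p\le q .
\end{equation}
In that case both bases are Pisot numbers of degree $2$.
\end{theorem}

Analogous classifications are now known for negative bases \cite{HLS}, for certain alternate bases \cite{DL}, and for the maps $x\mapsto\{\beta x+\alpha\}$ \cite{DPS}. Zhao \cite{Zhao} applies Theorem \ref{thm:main} to find all common invariant measures for two families of pairs of bases.

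The difficulty lies in the necessity of \eqref{eq:condition}. Huang and Wang show that the two orbits of $1$ are finite, that they have the same non-zero points, and that just one of them reaches $0$. They then express one density in terms of a preperiod and a period, and match its coefficients with those of the other. Besides \eqref{eq:condition}, this leaves a family of candidates with $\beta_2=\beta_1^2$ and $\beta_1^{m+1}=\beta_1+1$, $m\ge2$, which they exclude separately. Ding, Peng and Sun use the same comparison in their more general setting \cite[Lemma 4.4]{DPS}.

Both arguments allow two positions for the largest jump of the density: the first point of the orbit, and the point at which the orbit enters a cycle (see \cite[Lemma 4.3]{DPS}). Our observation is that, for $T_\beta$, \emph{the largest jump is always at the first point $\{\beta\}$} (Proposition \ref{prop:jump}). This takes a few lines to prove, and it replaces all the steps of the preceding paragraph.

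The other ingredients are already in \cite{HW}: the computation for sufficiency, the normalization by the limit at $1$, and the idea of examining the largest coefficient and the value at $0$. We have not had access to the proof in \cite{BY}. We quote that result through \cite{DPS,HLS,Zhao}, and our comparison of methods is with \cite{HW,DPS} only.

\section{Proof of Theorem \ref{thm:main}}

We begin with sufficiency, following \cite[Proposition 2.1]{HW}.

\begin{proposition}\label{prop:suff}
If $\beta_1,\beta_2>1$ satisfy \eqref{eq:condition}, then $\nu_{\beta_1}=\nu_{\beta_2}$, and both bases are Pisot numbers of degree $2$.
\end{proposition}

\begin{proof}
Put $\theta=\beta_1-q$, so that $\beta_1\theta=p$. Then $\theta>0$, hence $\beta_1>q\ge p$, hence $\theta<1$. Thus $\{\beta_1\}=\{\beta_2\}=\theta$. Since $\beta_1\theta=p$ and $\beta_2\theta=p+\theta$, the orbit of $1$ is $1,\theta,0,0,\ldots$ under $T_{\beta_1}$ and $1,\theta,\theta,\theta,\ldots$ under $T_{\beta_2}$. As $\sum_{n\ge1}\beta_2^{-n}=1/(\beta_2-1)=1/\beta_1$, formula \eqref{eq:density} gives
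$$h_{\beta_1}=1+\frac1{\beta_1}\ind_{[0,\theta)}=h_{\beta_2},$$
and the measures agree. The bases are roots of monic integer quadratics and are not integers, so they have degree $2$. Their conjugates $-\theta$ and $1-\theta$ lie in $(-1,1)$.
\end{proof}

For necessity we look at the jumps of $h_\beta$. The series \eqref{eq:density} converges uniformly, so one-sided limits can be taken term by term. Hence $h_\beta$ is right continuous, $h_\beta(1^-)=1$, and the jump of $h_\beta$ at a point $y\in(0,1)$ is
\begin{equation}\label{eq:jump}
J_\beta(y):=h_\beta(y^-)-h_\beta(y)=\sum_{n\ge1:\ T_\beta^n(1)=y}\beta^{-n}.
\end{equation}
If $\beta$ is not an integer, the term $n=1$ shows that $J_\beta(\{\beta\})\ge1/\beta$. Every other jump is smaller.

\begin{proposition}\label{prop:jump}
Let $\beta>1$. If $y\in(0,1)$ and $y\ne\{\beta\}$, then $J_\beta(y)<1/\beta$.
\end{proposition}

\begin{proof}
Only indices $n\ge2$ occur in \eqref{eq:jump}. If at most one occurs, then $J_\beta(y)\le\beta^{-2}<1/\beta$. Otherwise $y$ is periodic, say with least period $r$. The indices then differ by multiples of $r$, so
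$$J_\beta(y)\le\frac{\beta^{-2}}{1-\beta^{-r}}.$$
It remains to check that $1-\beta^{-r}>1/\beta$.\footnote{This inequality is the familiar condition for $(10^{r-1})^\infty$ to be an admissible digit sequence in the sense of \cite{Parry}. We claim no novelty for it.} Let $z\in(0,1)$ be the largest point of the cycle through $y$. The integer $\beta z-T_\beta(z)$ is positive because $T_\beta(z)\le z$, and so $T_\beta(z)\le\beta z-1$. Using $T_\beta(x)\le\beta x$ for the other $r-1$ steps around the cycle, we get
$$z=T_\beta^r(z)\le\beta^{r-1}(\beta z-1).$$
This rearranges to $1/\beta\le(1-\beta^{-r})z$, and $z<1$ gives the required inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:suff}, it is enough to deduce \eqref{eq:condition} from $\nu_{\beta_1}=\nu_{\beta_2}$. The densities $h_{\beta_1}/K_{\beta_1}$ and $h_{\beta_2}/K_{\beta_2}$ agree almost everywhere, and hence on all of $[0,1)$ by right continuity. Letting $x\to1^-$ gives $K_{\beta_1}=K_{\beta_2}$, so $h_{\beta_1}=h_{\beta_2}$.

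Put $\theta=\{\beta_1\}\in(0,1)$. Then
$$J_{\beta_2}(\theta)=J_{\beta_1}(\theta)\ge\frac1{\beta_1}>\frac1{\beta_2},$$
so $\theta=\{\beta_2\}$ by Proposition \ref{prop:jump}. Thus $\beta_2-\beta_1$ is a positive integer, and in particular $\beta_2-1\ge\beta_1$. Now \eqref{eq:density} at $x=0$ yields
$$1+\frac1{\beta_1}\le h_{\beta_1}(0)=h_{\beta_2}(0)\le\sum_{n=0}^\infty\beta_2^{-n}=1+\frac1{\beta_2-1}\le1+\frac1{\beta_1},$$
so equality holds throughout. Equality on the right says that $\beta_2=\beta_1+1$. Equality on the left says that the terms with $n\ge2$ contribute nothing to $h_{\beta_1}(0)$, so $T_{\beta_1}^2(1)=0$. In other words, $p:=\beta_1\theta$ is an integer. Let $q=\lfloor\beta_1\rfloor$. Then $p=\beta_1(\beta_1-q)$, and $0<p<\beta_1$ gives $1\le p\le q$. This is \eqref{eq:condition}.
\end{proof}

\end{document}
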